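# Quantitative linear constellations in Chebotarev and Artin primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frei and Tinková proved asymptotics, with error $o(N^s)$, for linear constellations in primes with prescribed Artin symbols and, under Hooley's Riemann hypothesis, with prescribed primitive roots. We save every power of $\log N$ in the first theorem, uniformly for fields of growing degree. We save a power of $\log N$ in the second, and show that its asymptotic needs only Artin's conjecture. Using the recent zero-free half-plane for Dedekind zeta functions, we remove the hypothesis for almost all bases.

## 1. Results

We use the notation of [FT]. Throughout, $\Psi=(\psi_1,\dots,\psi_t):\mathbb Z^s\to\mathbb Z^t$ is an affine-linear system whose linear parts $\dot\psi_i$ are nonzero and pairwise non-proportional, and $\|\Psi\|_N\le L$. The set $\Omega\subseteq[-N,N]^s$ is convex, and $V=\operatorname{vol}(\Omega\cap\Psi^{-1}(\mathbb R_+^t))$. Put

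$$S_{\mathbf K,\mathbf C}=\sum_{n\in\Omega\cap\mathbb Z^s}\prod_i\Lambda_{K_i,C_i}(\psi_i(n)),\qquad S_{\mathbf a}=\sum_{n\in\Omega\cap\mathbb Z^s}\prod_i\Lambda_{a_i}(\psi_i(n)).$$

Here $\Lambda_{K,C}$ and $\Lambda_a$ are the von Mangoldt function restricted to powers of primes with Artin symbol $C$, respectively with primitive root $a$. A base $a$ is never $-1$ or a square, and $\delta(a)=\delta(a,0,1)$ is its Artin density.

Let $\mathfrak S(\mathbf K,\mathbf C,\Psi)$ and $\mathfrak S(\mathbf a,\Psi)$ be the singular series of [FT]. If $\mathcal D$ is the lcm of the conductors of the $K_i^{\rm ab}$, then

$$\mathfrak S(\mathbf K,\mathbf C,\Psi)=\Big(\mathbb E_{n\bmod\mathcal D}\prod_i\mathcal D\,\eta_{K_i,C_i}(\psi_i(n),\mathcal D)\Big)\prod_{p\nmid\mathcal D}\beta_p. \tag{1}$$

In this formula $\eta_{K,C}(b,q)$ is the density of primes $\equiv b\bmod q$ with symbol $C$, and $\beta_p=1+O_{s,t,L}(p^{-2})$ is the Green–Tao local factor [GT1].

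### Previous results

- Frei and Tinková [FT, Theorems 1.4 and 1.2] prove $S=V\mathfrak S+o(N^s)$ for fixed fields, and for fixed bases under Hooley's Riemann hypothesis $\mathrm{HRH}(a_i)$. They ask for explicit bounds in the first case and regard the prospect as unpromising in the second.
- Kane [Ka] saves every power of $\log N$ for a single linear equation and fixed fields. The three primes theorem with prescribed primitive roots is treated conditionally in [FKS]. Polynomial patterns with fixed Artin conditions appear in [Su].
- For unrestricted primes, Leng [Le] saves every power of $\log N$, improving on [TT].
- The preprint [O2] announces infinitely many primes with any given admissible primitive root. We do not use it.

For restricted constellations of higher complexity, I know of no earlier explicit error term or uniformity in the fields.

The following statement is proved in preprints of Cureton–Thorner [CT, Theorem 1.1] and, with a better constant, Liu [Li]. Both build on [O1].

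> **(Q)** No Dedekind zeta function has a zero with real part greater than $31/32$.

Since (Q) is very recent, we use it only where explicitly stated.

### New results

Let $K/\mathbb Q$ be Galois with discriminant $d_K$, and let $f$ be a class function on its Galois group. Put $\Lambda_f(p)=f(\mathrm{Frob}_p)\log p$ at unramified primes, and $\Lambda_f=0$ elsewhere.

**Theorem 1.** For each $k\ge1$ there is $c>0$ with the following property. If $\log|d_K|\le(\log N)^c$, $|f|\le1$, and $f$ is orthogonal to all one-dimensional characters, then
$$\|\Lambda_f\|_{U^{k+1}[N]}\ll_k\exp(-(\log N)^c).$$

**Theorem 2.** There is $c=c(s,t)>0$ such that, for every $A>0$,
$$S_{\mathbf K,\mathbf C}=V\mathfrak S(\mathbf K,\mathbf C,\Psi)+O_{s,t,L,A}\big(N^s(\log N)^{-A}\big),$$
uniformly for $\log|d_{K_i}|\le(\log N)^c$ and $\mathcal D\le(\log N)^A$. Given (Q), the condition on $\mathcal D$ can be dropped and the error is $O_{s,t,L}(N^s\exp(-(\log N)^c))$.

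Measure the shortfall in Artin's conjecture by
$$\varepsilon_a(x)=\max\Big(0,\ \delta(a)-\frac1x\sum_{n\le x}\Lambda_a(n)\Big).$$

**Theorem 3.** There is $c=c(s,t)>0$ such that, unconditionally,
$$S_{\mathbf a}=V\mathfrak S(\mathbf a,\Psi)-E+O_{s,t,L,\mathbf a}\big(N^s(\log N)^{-c}\big),\qquad 0\le E\ll_{s,t,L}N^s\sum_i\varepsilon_{a_i}(LN)^{1/2}.$$

Under $\mathrm{HRH}(a)$, Hooley [Ho] gives $\varepsilon_a(x)\ll_a\log\log x/\log x$. So under the hypotheses of [FT] the error saves a power of $\log N$. Moreover, their asymptotic follows from the one-variable asymptotics $\sum_{n\le x}\Lambda_{a_i}(n)\sim\delta(a_i)x$, which are special cases of it.

**Theorem 4.** Statement (Q) implies the following, with no further hypothesis.

(i) The asymptotic holds for almost all bases:
$$\lim_{A\to\infty}\limsup_{N\to\infty}A^{-t}\sum_{\substack{\mathbf a\in[2,A]^t\\ a_i\text{ nonsquare}}}\ \sup_{\Psi,\Omega}\frac{|S_{\mathbf a}-V\mathfrak S(\mathbf a,\Psi)|}{N^s}=0.$$

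(ii) Fix $\Psi$ with all $\beta_p>0$. Fix an open convex cone $\mathcal C$ containing a point at which all $\dot\psi_i$ are positive, and take $\Omega=\mathcal C\cap[-N,N]^s$. For each $\epsilon>0$ there is $y$ such that all squarefree $a_1,\dots,a_t$ with $|a_i|>y$ satisfy
$$\mathfrak S(\mathbf a,\Psi)>0,\qquad\limsup_{N\to\infty}\frac{S_{\mathbf a}}{V\mathfrak S(\mathbf a,\Psi)}\ge1-\epsilon .$$

For example, take the opening system $n_1,\ n_2,\ n_1+n_2-1,\ n_1+2n_2-2$ of [FT]. For all but finitely many squarefree $a$, its four values are infinitely often primes with primitive root $a$. We do not prove Artin's asymptotic for any individual base.

### Method

Theorem 3 requires Kummer fields whose degree is a power of $\log N$. Restricting a norm form to a line, as in [Ka, FT], then gives nilsequences of growing degree, to which the known equidistribution theorems do not apply uniformly.

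We prove instead that such sequences are nearly constant on long progressions, with polynomial dependence on the degree. For bounded degree this goes back to [GT3, LSS2] and to Schmidt's work on small fractional parts. It lets us insert a prime factor into each type I sum, in the spirit of Daboussi and Kátai. All sums then become bilinear sums over $\mathbb Z$, and we treat these by Leng's step reduction in Teräväinen's four-variable form [Te].

## 2. Conventions and nilsequence inputs

In §§2–5, $k$ is fixed, $N$ is large, and
$$\mathcal L=\log N,\qquad R=\mathcal L^c,\qquad P=\lceil\exp(\mathcal L^{1/4})\rceil .$$
The letter $T$ denotes a quantity $\exp(R^{O(1)})$ that may change between occurrences. Exponents in conclusions depend only on $k$ and the exponents in hypotheses, never on $c$. Only boundedly many exponents occur, so we choose $c$ small enough that every $R^{O(1)}$ is at most $\mathcal L^{1/100}$. We write $\|x\|$ for the distance to $\mathbb Z$, summed over coordinates if $x$ is a vector.

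Nilsequence terminology is that of [Le]. Call $\Phi(n)=F(g(n)\Gamma)$ *tame* if its degree is at most $k$, its dimension is $R^{O(1)}$, and its complexity and Lipschitz norm are at most $T$. Write $G_{(j)}$ for the lower central series. We use the following results.

**(N1)** [LSS1, Theorem 1.2]. If $|h|\le T$ and $\|h\|_{U^{k+1}[N]}\ge1/T$, then $|\sum_{n\le N}h(n)\Phi(n)|\ge N/T$ for some tame $\Phi$.

**(N2)** [Te, Lemma 3.10]. If such a correlation holds with step $j\ge1$, it also holds for a tame nilsequence of one of two kinds. Either the step is less than $j$, or the step is $j$, $G_{(j)}$ is one-dimensional, and $F$ has a nonzero $G_{(j)}$-frequency of size at most $T$.

**(N3)** [Le, Theorem 4]. Let $F(g(\mathbf n)\Gamma)$ be a four-variable nilsequence of degree at most $2k$ and step $j$, with tame bounds and a nonzero $G_{(j)}$-frequency $\xi$ of size at most $T$. Suppose its mean on $\prod[N_i]$ has modulus at least $1/T$, where all $N_i\ge\sqrt P$. Then there are horizontal characters $\eta_i$ of size at most $T$ with $\|\eta_i\circ g\|_{C^\infty[\mathbf N]}\le T$, such that $\xi([w_1,\dots,w_j])=0$ for all $w_1,\dots,w_j\in\bigcap\ker\eta_i$.

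**(N4)** [Le, Lemma A.1; Te, Lemma 3.12]. Suppose linearly independent horizontal characters $\eta_i$ of size at most $T$ satisfy $\|\eta_i\circ g\|_{C^\infty[N]}\le T$. Then $g=\epsilon g'\gamma$, where $\epsilon$ is $(T,N)$-smooth, $\gamma(n)\Gamma$ has period at most $T$, and $g'$ is polynomial in $\bigcap\ker\eta_i$. This subgroup is $T$-rational and defines a nilmanifold of complexity at most $T$.

**(N5)** [Le, Appendix B]. Lipschitz norms grow by a factor at most $T$ on restriction to such a subgroup, and on left translation by an element within distance $T$ of the identity.

## 3. Covering by progressions, uniformly in the degree

In Lemmas 5 and 6, $d\le R^{O(1)}$, $0<\delta\le1/2$, and $S$ denotes a quantity $\delta^{-R^{O(1)}}$, taken sufficiently large in hypotheses.

**Lemma 5.** Let $u(x)=\sum_{i\le d}\beta_ix^i$, $X\ge S$ and $\epsilon\le1/S$. Suppose $\|u(x)\|\le\epsilon$ on a set $A\subseteq[X]$ with $|A|\ge\delta X$. Then some positive integer $q\le S$ satisfies $\|q\beta_i\|\le S\epsilon X^{-i}$ for $0\le i\le d$.

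*Proof.* Suppose a polynomial $\theta$ of degree at most $d$ has $|\theta|\le\epsilon$ at $\max(d+1,\delta|I|/3)$ or more integers of an interval $I$. Among these are $d+1$ points spaced at least $\delta|I|/(6d)$ apart. Lagrange interpolation gives
$$|\theta|\le B\epsilon\ \text{ on }I,\qquad B=(d+1)(6d/\delta)^d. \tag{2}$$
For $I=[X]$ it also bounds the coefficient of $x^i$ by $2^dB\epsilon X^{-i}$.

Put $H=\lceil(d+1)/\delta\rceil$. Repeated bisection gives intervals $I_0\subset\dots\subset I_r=[X]$ on which $A$ has density at least $\delta$, with $H\le|I_0|<2H$ and $|I_{j+1}|\le3|I_j|$. Let $u_0$ interpolate the integers nearest to $u$ at $d+1$ points of $A\cap I_0$. Then $qu_0\in\mathbb Z[x]$ for some $q\le(2H)^{d^2}$, and $\theta=u-u_0$ satisfies (2) on $I_0$.

Suppose (2) holds on $I_j$. For $x\in A\cap I_j$, the number $u_0(x)\in q^{-1}\mathbb Z$ is within $(B+1)\epsilon<1/(2q)$ of an integer, so it is an integer. Hence $|\theta(x)|=\|u(x)\|\le\epsilon$, and (2) follows on $I_{j+1}$. Eventually $|\theta|\le\epsilon$ on $A$, and the coefficient bound finishes the proof. ∎

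**Lemma 6.** Let $S\le X,Q\le N^2$.

(a) If $|\mathbb E_{n\in[X]}e(\sum_{j=1}^d\alpha_jn^j)|\ge\delta$, then some positive integer $h\le S$ has $\|h\alpha_j\|\le SX^{-j}$ for all $j$.

(b) If $\mathbb E_{x\in[X]}|\mathbb E_{q\in[Q]}e(\sum_{i=0}^d\sum_{j=1}^d\beta_{ij}x^iq^j)|\ge\delta$, then some positive integer $h\le S$ has $\|h\beta_{ij}\|\le SX^{-i}Q^{-j}$ for all $i,j$.

*Proof.* (a) We may assume $d\ge3$. Let $u$ be the polynomial and $W(\alpha)=\sum_{n\le X}e(u(n))$. Vinogradov's mean value theorem with explicit constant [Kar, Chapter VI] states that
$$\int_{[0,1]^d}|W|^{2d\tau}\le(2d\tau)^{O(d^2\tau)}X^{2d\tau-\frac{d(d+1)}2(1-(1-1/d)^\tau)}.$$
With $\tau=d\lceil\log(d^2\log X)\rceil$, the right side is at most $SX^{2d\tau-d(d+1)/2}$.

Partition the torus into boxes whose $j$th side lies between $\delta/(16\pi dX^j)$ and twice that. For $1\le y\le\delta X/4$, the coefficient vector of $u(\cdot+y)$ has $|W|\ge\delta X/2$, so $|W|\ge\delta X/4$ throughout its box. By the mean value bound there are at most $S$ such boxes. Hence, for at least $X/S$ values of $y$, the linear coefficient $u'(y)$ is within $1/X$ of a fixed number modulo $1$.

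Lemma 5 and multiplication by $d!$ give $h\le S$ with $\|h\alpha_j\|\le SX^{-j}$ for $j\ge2$. On each residue class modulo $h$, $e(u(n))$ is therefore $e(\alpha_1n)$ times a unimodular function of total variation at most $S$. Partial summation gives $\delta X\le S/\|h\alpha_1\|$.

(b) For at least $\delta X/2$ values of $x$, the inner mean is at least $\delta/2$. By (a) and pigeonholing, a single $h_0\le S$ satisfies $\|h_0\sum_i\beta_{ij}x^i\|\le SQ^{-j}$ for all $j$ and at least $X/S$ values of $x$. Apply Lemma 5 for each $j$, and multiply the resulting $d$ integers by $h_0$. ∎

**Lemma 7.** Let $u:\mathbb R\to\mathbb R^r$ be a polynomial of degree at most $d$, with $r,d\le R^{O(1)}$. Write
$$u(x+lq)=u(x)+\sum_{j=1}^dv_j(x,q)l^j.$$
Let $Y\ge P$ and $Y^{R^C}\le X\le N^2$ be integers, with $C$ a sufficiently large constant. There is a random progression $x+q[Y]\subseteq[X]$ such that:

- always $\|v_j(x,q)\|\le Y^{-j-2}$ for all $j$;
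- for each $l\in[Y]$, the law of $x+lq$ is within $O(1/Y)$ of the uniform law on $[X]$ in $\ell^1$.

*Proof.* Here $S$ denotes $Y^{R^{O(1)}}$. Put
$$Z=Y^4,\quad m=rd,\quad\kappa=Z^{-rd^2},\quad\eta=\kappa/Y,\quad H=\lceil mZ^d/\eta\rceil,$$
$$\rho(v)=\sum_jZ^j\|v_j\|,\qquad w(x,q)=e^{-\rho(v(x,q))}.$$
The function $e^{-B\|y\|}$ on $\mathbb R/\mathbb Z$ has Fourier coefficients $2B(1-(-1)^ne^{-B/2})/(B^2+4\pi^2n^2)>0$. Hence, with $\mathcal B=[-H,H]^m\cap\mathbb Z^m$,
$$e^{-\rho(v)}=\sum_{\xi\in\mathcal B}c_\xi e(\xi\cdot v)+O(\eta),\qquad c_\xi\ge0,\quad\sum c_\xi\le1,\quad c_0\ge\kappa. \tag{3}$$

*Step 1: choosing the range of $q$.* Write $\xi\cdot v(x,q)=\sum_{i\ge0,j\ge1}\beta_{ij}(\xi)x^iq^j$, with $\beta_{ij}$ additive in $\xi$. For positive integers $q_0,Q$, define the subadditive function
$$|\xi|_{q_0,Q}=\sum_{i,j}X^iQ^j\|q_0^j\beta_{ij}(\xi)\|.$$
Call $\xi\in\mathcal B$ *small* if $|\xi|_{q_0,Q}\le\eta$. Call it *bad* if it is not small and
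$$\mathbb E_{x\in[X]}\big|\mathbb E_{q\in q_0[Q]}e(\xi\cdot v(x,q))\big|>\eta .$$

Start with $q_0=1$ and $Q=\lfloor\kappa X/Y^2\rfloor$. We maintain a linearly independent list in $\mathcal B$, initially empty, such that every element of $\mathcal B$ in its span is small.

If there is a bad vector, it lies outside the span, and we append it. Lemma 6(b) gives $h_1\le S$ with $|h_1\xi_i|_{q_0,Q}\le S$ for the new vector. The same bound holds for the old ones, since they are small. By Cramer's rule there is a positive integer $\Delta\le(mH)^m$ such that each $\xi\in\mathcal B$ in the new span satisfies $\Delta\xi=\sum n_i\xi_i$ with integers $|n_i|\le(mH)^m$.

Put $h=h_1\Delta$. Then $h\le S_1$ and $|h\xi|_{q_0,Q}\le S_1$ for all these $\xi$, where $S_1=Y^{R^{O(1)}}$ is the same at every stage. With $Q'=\lfloor\eta Q/S_1\rfloor$ we have $hQ'\le Q$, and so
$$|\xi|_{q_0h,Q'}\le(Q'/Q)\,|h\xi|_{q_0,Q}\le\eta .$$
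Replace $(q_0,Q)$ by $(q_0h,Q')$.

This happens at most $m$ times. For large $C$, the value of $Q$ therefore stays large enough for Lemma 6. At the end no vector is bad, and $q_0Q\le\kappa X/Y^2$. By (3), the function $W(x)=\mathbb E_{q\in q_0[Q]}w(x,q)$ satisfies
$$\mathbb E_{x\in[X]}|W(x)-W_0|\ll\eta,\qquad W_0=\sum_{\xi\text{ small}}c_\xi\ge\kappa. \tag{4}$$

*Step 2: the random progression.* Choose $(x,q)\in[X]\times q_0[Q]$ with probability proportional to $w(x,q)1_{\rho\le Y}$. The condition $\rho\le Y$ gives the required bound on $v_j$. Since $e^{-Y}\le\eta$, the mean of this weight is $W_0(1+O(1/Y))$.

We have $v_j(x+lq,q)=\sum_{i\ge j}\binom ijl^{i-j}v_i(x,q)$. So, when $l\in[Y]$ and $\rho(v(x,q))\le Y$,
$$\rho(v(x+lq,q))\le(1+Y/Z)^d\rho(v(x,q))\le\rho(v(x,q))+1/Y.$$
It follows that
$$\mathbb P(x+lq=y)\le(1+O(1/Y))\frac{W(y)}{XW_0}.$$
By (4), the total excess of this law over $1/X$ on $[X]$ is $O(1/Y)$. The mass beyond $X$ is $O(Yq_0Q/(\kappa X))=O(1/Y)$, since $W\le1$. This proves the $\ell^1$ bound. Finally, condition on the event $x+Yq\le X$, which has probability $1-O(1/Y)$. ∎

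**Proposition 8.** Let $\Phi$ be tame, and let $u$ be an integer-valued polynomial of degree at most $D\le R^{O(1)}$. Let $I$ be an interval of integers with $\exp(\mathcal L^{1/2})\le|I|\le N^2$. Let $\mathcal P$ be a set of at least $P/T$ primes up to $P$. For arbitrary residues $b_p$, put $\omega(l)=\mathbb E_{p\in\mathcal P}\,p\,1_{l\equiv b_p\,(p)}$. Then
$$\big|\mathbb E_{l\in I}\Phi(u(l))(\omega(l)-1)\big|\le T/P.$$

*Proof.* Put $Y=P^2$. We first construct a random progression $J\subseteq I$ of length $Y$ with two properties: $\Phi\circ u$ varies by at most $T/Y$ on $J$, and a random element of $J$ is within $O(1/Y)$ of uniform on $I$.

Let $(G_j)$ be the filtration, and call the Mal'cev coordinates belonging to $G_j/G_{j+1}$ *layer $j$*. By [GT2, Lemma 6.7], the polynomial sequences for the filtration $(G_{\lceil i/D\rceil})_i$ are exactly those whose layer $j$ is polynomial of degree at most $jD$ for every $j$. They form a group, which contains $g\circ u$.

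Set $X_{k+1}=Y^2$ and $X_j=X_{j+1}^{\lceil R^C\rceil}$, so that $X_1\le|I|$. We construct $J$ for $F(h(l)\Gamma)$ by downward induction on $j$. Here $h$ is any sequence in this group with values in $G_j$, $\|F\|_{\rm Lip}\le T$, and the interval has length between $X_j$ and $N^2$. For $j=k+1$ the function is constant, and a random subinterval works.

For the inductive step, apply Lemma 7 to layer $j$ of $h$, with progression length $X_{j+1}$. On each resulting progression, this layer is the sum of three terms: a constant with entries in $[0,1)$, an integer polynomial, and a polynomial of size at most $1/Y$ on $[X_{j+1}]$. Let $\sigma$, $\gamma(l)$ and $\epsilon(l)$ have these respective layer-$j$ coordinates and all other coordinates zero.

Layer $j$ is a homomorphism on $G_j$ with kernel $G_{j+1}$. Hence
$$h'(l)=\sigma^{-1}\epsilon(l)^{-1}h(x+lq)\gamma(l)^{-1}$$
belongs to our group and takes values in $G_{j+1}$. Since $\gamma(l)\in\Gamma$ and the metric is right-invariant,
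$$F(h(x+lq)\Gamma)=F(\sigma h'(l)\Gamma)+O(T/Y).$$
By (N5), the inductive hypothesis applies to $F(\sigma\,\cdot)$ and $h'$ on $[X_{j+1}]$. The errors from the $k$ stages add, and this gives $J$.

The step of $J$ has $O(\mathcal L)$ prime factors. For every other $p$, the mean of $p1_{l\equiv b_p}$ on $J$ is $1+O(P/Y)$. Thus $\mathbb E_J\omega\ge1-T/P$ for every $J$.

On the other hand $0\le\omega\le P$, so the expectation of $\mathbb E_J\omega$ is $\mathbb E_I\omega+O(P/Y)=1+O(1/P)$. Together these facts give $\mathbb E|\mathbb E_J\omega-1|\le T/P$. Replacing $I$ by $J$ and freezing $\Phi\circ u$ on $J$ costs $O(TP/Y)$, and the proposition follows. ∎

## 4. Prime ideals and type I sums

Let $K\ne\mathbb Q$ be Galois with group $\mathcal G$ and $\log|d_K|\le R$. Minkowski's bound gives $|\mathcal G|\ll R$. By orthogonality, every class function satisfies
$$f=\frac1{|\mathcal G|}\sum_{\sigma\in\mathcal G}f(\sigma)\sum_{\chi\in\widehat{\langle\sigma\rangle}}\overline{\chi(\sigma)}\operatorname{Ind}_{\langle\sigma\rangle}^{\mathcal G}\chi. \tag{5}$$
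We regard each $\chi$ as a primitive Hecke character of $E=K^{\langle\sigma\rangle}$. Its conductor $\mathfrak f$ has $\mathrm N\mathfrak f\le|d_K|$. At unramified primes, $(\operatorname{Ind}\chi)(\mathrm{Frob}_p)=\sum_{\mathrm N\mathfrak p=p}\chi(\mathfrak p)$.

We need two classical facts.

**The prime ideal theorem** [IK, Theorems 5.13, 5.33, 5.35]. Let $\chi$ be a primitive finite-order Hecke character of a field $E$, with $|d_E|\mathrm N\mathfrak f\le T$. Then $L(s,\chi)$ has at most one zero $\beta$ in $\mathcal I=[1-\mathcal L^{-1/10},1)$. Such a zero is simple and forces $\chi^2=1$. For $P\le x\le N$,
$$\sum_{\mathrm N\mathfrak a\le x}\chi(\mathfrak a)\Lambda_E(\mathfrak a)=1_{\chi=1}x-\frac{x^\beta}\beta+O\big(xe^{-\mathcal L^{1/20}}\big), \tag{6}$$
where the $\beta$ term is omitted if there is no such zero.

**Exceptional zeros are abelian.** Let $M/\mathbb Q$ be Galois with $|d_M|\le T$, and let $\beta\in\mathcal I$. Then $\operatorname{ord}_\beta\zeta_M\le1$ by [St, Lemma 3]. The integers $n_\rho=\operatorname{ord}_\beta L(s,\rho)$, for irreducible $\rho$, satisfy $\sum n_\rho^2\le(\operatorname{ord}_\beta\zeta_M)^2$ by [FM]. Also $\sum n_\rho\rho(1)=\operatorname{ord}_\beta\zeta_M$. Therefore
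$$n_\rho=0\quad\text{whenever }\rho(1)>1. \tag{7}$$

**Lemma 9.** (a) The set $\mathcal P$ of primes in $(\sqrt P,P]$ that split completely in $K$ has size at least $P/T$.

(b) If $f$ is as in Theorem 1 and $\mathcal A\subseteq[N]$ is a progression of step at most $T$, then $|\sum_{\mathcal A}\Lambda_f|\le TNe^{-\mathcal L^{1/20}}$.

*Proof.* (a) By (7), a zero $\beta\in\mathcal I$ of $\zeta_K$ is a zero of a real Dirichlet $L$-function of conductor at most $|d_K|$. The classical effective bound then gives $1-\beta\gg1/|d_K|$. So (6) for $\zeta_K$ at $x=P$ is at least $P/T$. Ideals other than the primes above $\mathcal P$ contribute at most $T\sqrt P$.

(b) It suffices to bound $\sum_{p\le x}\rho(\mathrm{Frob}_p)\lambda(p)\log p$ for $P\le x\le N$. Here $\rho$ is irreducible with $\rho(1)>1$, and $\lambda$ is a Dirichlet character of conductor at most $T$.

Write $\rho=\sum c_i\operatorname{Ind}\chi_i$ by (5), and apply (6) to the characters $\chi_i\cdot(\lambda\circ\mathrm N)$. The total coefficient of $x$ is $\langle\rho\lambda,1\rangle=0$. For each $\beta$ that occurs, the total coefficient of $-x^\beta/\beta$ is $\operatorname{ord}_\beta L(s,\rho\lambda)$.

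If some $\beta$ occurs, one of the twisted characters has trivial square, so $\lambda^2$ factors through $\mathcal G$. The field cut out by $\lambda$ then has degree at most $2|\mathcal G|$, and its compositum $M$ with $K$ has $|d_M|\le T$. By (7), the coefficient vanishes. ∎

Fix $E$ and $\chi$ as in (5), and put $D=[E:\mathbb Q]$. Choose one prime $\mathfrak p$ of $E$ above each $p\in\mathcal P$, and put
$$\omega(\mathfrak a)=\mathbb E_{p\in\mathcal P}\,p\,1_{\mathfrak p\mid\mathfrak a}.$$

**Proposition 10.** If $\Phi$ is tame, $N^{1/3}\le X\le N$ and $X'\le X$, then
$$\Big|\sum_{\mathrm N\mathfrak a\le X'}\chi(\mathfrak a)\Phi(\mathrm N\mathfrak a)(\omega(\mathfrak a)-1)\Big|\le TX/P.$$

*Proof.* To avoid dependence on the regulator, we average over ideal lattices. For $x\in E^\times$, put $\ell(x)=(\log|x|_v-D^{-1}\log|\mathrm Nx|)_{v\mid\infty}$, with ordinary absolute values. This vector lies in the hyperplane $\sum[E_v:\mathbb R]y_v=0$, in which $\ell(\mathcal O_E^\times)$ is a lattice. Choose $y$ uniformly from a fundamental domain for this lattice, and $\mathfrak c$ uniformly from a set of ideal class representatives. Define a norm on $E\otimes\mathbb R$ by
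$$|x|_*=(\mathrm N\mathfrak c)^{-1/D}\max_ve^{y_v}|x|_v .$$

For nonzero $x\in\mathfrak c$, put $\mathfrak a_x=x\mathfrak c^{-1}$. Then $|x|_*\ge(\mathrm N\mathfrak a_x)^{1/D}\ge1$. With $b=1+(\log|d_E|)/(2D)$, call $x$ *balanced* if $|x|_*\le e^b(\mathrm N\mathfrak a_x)^{1/D}$. Equivalently, all coordinates of $y+\ell(x)$ are at most $b$.

For an integral ideal $\mathfrak a$, exactly one $\mathfrak c$ makes $\mathfrak{ac}$ principal, and its generators form one orbit under the units. By unfolding, the expected number $\nu$ of balanced $x$ with $\mathfrak a_x=\mathfrak a$ does not depend on $\mathfrak a$.

Minkowski's theorem always supplies a nonzero $r_0\in\mathfrak c$ with $|r_0|_*\le|d_E|^{1/(2D)}$. It is balanced, and $\mathrm N\mathfrak a_{r_0}\le|d_E|^{1/2}$. Hence
$$\nu^{-1}\le\#\{\mathfrak a:\mathrm N\mathfrak a\le|d_E|^{1/2}\}\le|d_E|\zeta(2)^D\le T.$$
So it suffices to prove the bound for the sum over balanced $x$ with $\mathrm N\mathfrak a_x\le X'$, for each fixed $(\mathfrak c,y)$.

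These $x$ lie in the ball of radius $\varrho=e^bX^{1/D}$. Points of $\mathfrak c$ are $1$-separated, so the ball of radius $2\varrho$ contains at most $(5\varrho)^D\le TX$ of them. Put $r=(\mathrm N\mathfrak f)r_0$. A line $x+\mathbb Zr$ meeting the smaller ball has at least $\varrho/|r|_*$ points in the larger one. There are thus at most $TX^{1-1/D}$ relevant lines.

On a line $x+lr$, the summation conditions and the signs at the real places are determined by the signs of $O(D)$ polynomials in $l$ of degree at most $2D$. The sum therefore splits into $O(D^2)$ intervals on which the real signs are constant. On each interval the following hold.

- The value $\chi(\mathfrak a_{x+lr})$ is constant, because $r\in\mathfrak{fc}$.
- The norm $\mathrm N\mathfrak a_{x+lr}$ agrees with an integer-valued polynomial of degree $D$.
- The condition $\mathfrak p\mid\mathfrak a_{x+lr}$ selects exactly one class of $l$ modulo $p$. Indeed, $\mathfrak c/\mathfrak{pc}$ has order $p$, and $r\notin\mathfrak{pc}$ because $p>\sqrt P>|d_K|$.

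By Proposition 8, the intervals of length at least $\exp(\mathcal L^{1/2})$ contribute at most $TX/P$ in total. The others contribute at most $TX^{1-1/D}P\exp(\mathcal L^{1/2})\le X/P$. ∎

## 5. Proof of Theorem 1

**Lemma 11.** Suppose $|f|\le1$, $\Phi$ is tame, $\mathcal A\subseteq[N]$ is a progression, and
$$\Big|\sum_{n\in\mathcal A}\Lambda_f(n)\Phi(n)\Big|\ge N/T. \tag{8}$$
Then there are $M_1,M_2\ge\sqrt P$ with $M_1M_2\ge N/T$ and
$$\mathbb E_{m,m'\in[M_1];\,n,n'\in[M_2]}\ \Phi(mn)\overline{\Phi(m'n)}\,\overline{\Phi(mn')}\Phi(m'n')\ge1/T. \tag{9}$$

*Proof.* Put $h=1_{\mathcal A}\Phi$. By (5), some pair $E,\chi$ has $|\sum_{\mathfrak a}\chi(\mathfrak a)\Lambda_E(\mathfrak a)h(\mathrm N\mathfrak a)|\ge N/T$. Use Vaughan's identity on ideals, with truncations by norm at $U=N^{1/3}$:
$$\Lambda_E=\Lambda_{\le U}+\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\Lambda_{>U}*1.$$
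The first term is negligible.

In the second and third terms, replace the last factors $\log$ and $1$ by $\omega\log$ and $\omega$. To bound the error, fix the product $\mathfrak d$ of the other factors, so that $\mathrm N\mathfrak d\le N^{2/3}$. By additive characters, $n\mapsto h(n\mathrm N\mathfrak d)$ is an average of tame nilsequences, restricted to an interval. Proposition 10 and partial summation bound the error by $TN/(P\,\mathrm N\mathfrak d)$. Since $\sum1/\mathrm N\mathfrak d\le(1+\mathcal L)^D\le T$, the total error is at most $TN/P$.

Let $\varpi(\mathfrak p)=p/|\mathcal P|$ on the chosen primes, and $\varpi=0$ elsewhere. Then
$$\omega=\varpi*1,\qquad\omega\log=(\varpi\log)*1+\varpi*\log .$$
Grouping ideals by norm, we obtain a sum
$$\Big|\sum_{m,n}\alpha_m\beta_nh(mn)\Big|\ge N/T$$
with $\alpha$ supported on $(\sqrt P,N^{2/3}]$ and with $\alpha,\beta$ bounded by $T\tau_{3D}$. For $M\le2N$ we have $\sum_{n\le M}\tau_{3D}(n)^2\le M(2+\mathcal L)^{9D^2}\le TM$.

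Restrict to dyadic ranges $m\in(M_1/2,M_1]$ and $n\in(M_2/2,M_2]$. The trivial bound forces $N/T\le M_1M_2\le4N$, so $M_1,M_2\ge\sqrt P$.

By (8), the step of $\mathcal A$ is at most $T$. Fixing $m$ and $n$ modulo this step removes the congruence condition. Perron's formula [IK, Lemma 13.11] removes the interval condition, at the cost of a factor $O(\mathcal L)$ and a twist $(mn)^{i\tau}$ that is absorbed into the coefficients. Two applications of Cauchy–Schwarz give (9). ∎

Now suppose $\|\Lambda_f\|_{U^{k+1}[N]}\ge e^{-R}$. By (N1), (8) holds for a tame nilsequence of some step $j\le k$. We show that if $j\ge1$, then (8) holds with a smaller step.

By (N2), we may assume that $G_{(j)}$ is one-dimensional and that $F$ has a nonzero frequency $\xi$. By (9), we can apply (N3) to
$$(g(mn),g(m'n),g(mn'),g(m'n'))\in G^4$$
with frequency $(\xi,-\xi,-\xi,\xi)$. This gives horizontal characters $\eta_i=(\eta_i^1,\dots,\eta_i^4)$.

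For $r\ge1$, the coefficient of $(mn)^r$ in the composite of $\eta_i$ with this sequence equals the coefficient of $n^r$ in $\eta_i^1\circ g$. Passing between the binomial and monomial bases, and using $M_1M_2\ge N/T$, we get
$$\big\|(2k)!^4\,\eta_i^1\circ g\big\|_{C^\infty[N]}\le T.$$

Let $H=\bigcap\ker\eta_i^1$. If $w\in H$, then $(w,1,1,1)$ is killed by every $\eta_i$. So $\xi([w_1,\dots,w_j])=0$ for all $w_1,\dots,w_j\in H$. Since $\xi$ is injective on $G_{(j)}$, the group $H$ has step less than $j$.

Apply (N4) to a maximal independent subfamily of the $(2k)!^4\eta_i^1$, obtaining $g=\epsilon g'\gamma$. Split $\mathcal A$ into at most $T$ progressions on each of which $\gamma(n)\Gamma=\gamma_0\Gamma$, where $\gamma_0$ has coordinates in $[0,1)$. Make them short enough that replacing $\epsilon(n)$ by a constant $\epsilon_0$ on each changes the sum in (8) by at most half its modulus. On one of these progressions, (8) then holds for
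$$F\big(\epsilon_0\gamma_0\cdot\gamma_0^{-1}g'(n)\gamma_0\,\Gamma\big).$$
Since $H$ is normal, (N5) shows that this is a tame nilsequence on $H/(H\cap\Gamma)$.

After at most $k$ repetitions, (8) holds with $\Phi$ constant. This contradicts Lemma 9(b). ∎

## 6. Proof of Theorem 2

Put $M=LN$. For $1$-bounded functions $F_i$ supported on $[M]$,
$$\Big|\sum_{n\in\Omega\cap\mathbb Z^s}\prod_iF_i(\psi_i(n))\Big|\ll N^s\mathcal L^s\Big(\min_i\|F_i\|_{U^{t+1}[M]}^{1/(s+1)}+N^{-1}\Big). \tag{10}$$
We recall the standard proof. Up to $O(\delta N^s)$ points, $\Omega$ is a union of $O(\delta^{-s})$ cubes of side $\delta N\ge1$. Work modulo a sufficiently large prime of size $O(N)$. Each cube's indicator has Fourier $\ell^1$-norm $O(\mathcal L^s)$.

For each $j\ne i$, apply Cauchy–Schwarz in a direction killed by $\dot\psi_j$ but not by $\dot\psi_i$. This removes $F_j$. The remaining average is bounded by the $U^2$-norm of a $(t-1)$-fold derivative of $F_i$. Each Fourier mode thus contributes $O(N^s\|F_i\|_{U^{t+1}[M]})$, and optimizing $\delta$ gives (10).

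Let $y_0=\exp((\log M)^{1/10})$ and $\Lambda_0(n)=\prod_{p<y_0}\frac p{p-1}1_{p\nmid n}$. By [Le, Theorem 6], $\Lambda$ differs from its Siegel model by $O(\exp(-(\log M)^{c'}))$ in $U^{t+1}[M]$. That model equals $\Lambda_0$ if there is no Siegel zero. Otherwise it differs from $\Lambda_0$ by $O(q^{-c'})$, where $q$ is the exceptional conductor [TT, Theorem 2.5]. Siegel's theorem therefore gives, for every $B$,
$$\|\Lambda-\Lambda_0\|_{U^{t+1}[M]}\ll_B\mathcal L^{-B}. \tag{11}$$
Given (Q), there is no Siegel zero for large $N$, and the bound is $O(\exp(-\mathcal L^{c'}))$.

Let $f_i$ be $1_{C_i}$ minus its average over cosets of the commutator subgroup. Theorem 1 applies to $f_i$. At $\mathrm{Frob}_p$, for $p\nmid\mathcal Dd_{K_i}$, that average equals
$$w_i(p)=\varphi(\mathcal D)\eta_{K_i,C_i}(p,\mathcal D)\in[0,1].$$
Outside a set of $O(\sqrt N)$ integers in $[M]$, we have
$$\Lambda_{K_i,C_i}=w_i\Lambda_0+w_i(\Lambda-\Lambda_0)+\Lambda_{f_i}.$$
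The exceptional set is negligible, since $\psi_i$ takes each value $O(N^{s-1})$ times.

All three terms are $O(\mathcal L)$. Multiplication by the $\mathcal D$-periodic function $w_i$ increases $U^{t+1}$-norms by a factor at most $\mathcal D$, by Fourier expansion. Also $\mathcal D\le\prod|d_{K_i}|\le\exp(t\mathcal L^c)$. For small $c$, Theorem 1, (10) and (11) thus allow us to replace each $\Lambda_{K_i,C_i}$ by $w_i\Lambda_0$, within either claimed error.

Fix $n$ modulo $\mathcal D$, and sift $\prod\psi_i(n)$ by the primes $p<y_0$ not dividing $\mathcal D$. If one of these has $\beta_p=0$, the sifted sum and (1) both vanish. Otherwise apply the fundamental lemma of the sieve [IK, Lemma 6.3], in dimension $t$ and at level $N^{1/10}$. A residue class modulo $q\le N$ contains $V/q^s+O((N/q)^{s-1})$ points of $\Omega\cap\Psi^{-1}(\mathbb R_+^t)$. Summing over the classes modulo $\mathcal D$, we obtain
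$$V\Big(\mathbb E_{n\bmod\mathcal D}\prod_i\frac{\mathcal D\,w_i(\psi_i(n))}{\varphi(\mathcal D)}\Big)\prod_{p<y_0,\ p\nmid\mathcal D}\beta_p+O(N^s/y_0).$$
Completing the product costs another $O(N^s/y_0)$ and gives (1). ∎

## 7. Proof of Theorem 3

For squarefree $m$, let $K_{m,a}=\mathbb Q(\mu_m,a^{1/m})$. By [FT, Lemmas 3.2, 7.1, 7.2], the conductor of $K_{m,a}^{\rm ab}$ divides $\operatorname{lcm}(m,d_{\mathbb Q(\sqrt a)})$, and
$$[K_{m,a}(\mu_W):\mathbb Q]\asymp_am\,\varphi(\operatorname{lcm}(m,W)),\qquad\log|d_{K_{m,a}}|\ll_a[K_{m,a}:\mathbb Q]\log2m. \tag{12}$$
For $q$ prime, a prime $p\nmid2a$ splits completely in $K_{q,a}$ exactly when $q$ divides the index of $\langle a\rangle$ in $\mathbb F_p^\times$.

For a tuple $\mathbf m$ of squarefree positive integers, put $|\mathbf m|=\prod m_i$ and $\mu(\mathbf m)=\prod\mu(m_i)$. Let $S_{\mathbf m}$ be the logarithmically weighted count of those $n$ for which each $\psi_i(n)$ is a prime splitting completely in $K_{m_i,a_i}$. Let $\mathfrak S_{\mathbf m}$ be its singular series. Take $z=\mathcal L^{c_1}$ with $c_1=c_1(s,t)$ small. Theorem 2 and (12) give
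$$S_{\mathbf m}=V\mathfrak S_{\mathbf m}+O_A(N^s\mathcal L^{-A})\qquad(|\mathbf m|\le z^2). \tag{13}$$

**The singular series.** Let $W$ be the lcm of the discriminants of the $\mathbb Q(\sqrt{a_i})$ and all primes up to $w$. Put
$$\mathfrak S_{\mathbf m}(W)=\mathbb E_{n\bmod W}\prod_iW\eta_{K_{m_i,a_i},\{1\}}(\psi_i(n),W).$$
The $i$th factor vanishes unless $(\psi_i(n),W)=1$ and $\psi_i(n)\equiv1\bmod(m_i,W)$. Bound it using (12), and factor the average by the Chinese remainder theorem. Apart from a factor $O_{\mathbf a}(1/|\mathbf m|)$, each prime dividing $|\mathbf m|$ contributes at most $C/p$, where $C=C(t,L)$. Each other prime dividing $W$ contributes $\beta_p$. Hence, uniformly in $W$,
$$\mathfrak S_{\mathbf m}(W)\ll_{\mathbf a}|\mathbf m|^{-1}\prod_{p\text{ divides }|\mathbf m|}\frac Cp .$$
The right side remains summable over $\mathbf m$ after multiplication by $|\mathbf m|^{1/2}$.

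As $w\to\infty$, we have $\mathfrak S_{\mathbf m}(W)\to\mathfrak S_{\mathbf m}$ by [FT, Lemma 3.5]. By the definition of $\delta(a,b,W)$ and [FT, Lemma 3.6],
$$\sum_{\mathbf m}\mu(\mathbf m)\mathfrak S_{\mathbf m}(W)=\mathbb E_{n\bmod W}\prod_iW\delta(a_i,\psi_i(n),W)\longrightarrow\mathfrak S(\mathbf a,\Psi). \tag{14}$$
Dominated convergence gives
$$\sum_{\mathbf m}\mu(\mathbf m)\mathfrak S_{\mathbf m}=\mathfrak S(\mathbf a,\Psi),\qquad\sum_{|\mathbf m|>z}\mathfrak S_{\mathbf m}\ll_{\mathbf a}z^{-1/2}. \tag{15}$$

**Small prime factors of the indices.** Let $S^*$ be the weighted count of those $n$ for which each $\psi_i(n)$ is a prime splitting completely in no $K_{q,a_i}$ with $q\le z$ prime.

For a given $n$, consider the set of pairs $(i,q)$ with $q\le z$ at which splitting occurs. Its subsets correspond to tuples $\mathbf m$. If the set is nonempty, fix one element and pair the subsets that differ only in that element. The uncancelled terms of $\sum_{|\mathbf m|\le z}\mu(\mathbf m)$ have distinct partners with $z<|\mathbf m|\le z^2$. By (13) and (15),
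$$S^*=\sum_{|\mathbf m|\le z}\mu(\mathbf m)S_{\mathbf m}+O\Big(\sum_{z<|\mathbf m|\le z^2}S_{\mathbf m}\Big)=V\mathfrak S(\mathbf a,\Psi)+O_{\mathbf a}(N^sz^{-1/2}). \tag{16}$$

**Large prime factors.** Let $\mathcal E_a$ be the set of primes $p\le M$ that split completely in no $K_{q,a}$ with $q\le z$, but do not have primitive root $a$. The one-variable case of (16) gives
$$\sum_{p\in\mathcal E_a}\log p=M\varepsilon_a(M)+O_a(Mz^{-1/2}). \tag{17}$$
Let $\Lambda'$ be $\Lambda$ restricted to primes. Then $S_{\mathbf a}=S^*-E'+O_{\mathbf a}(N^{s-1/3})$, where
$$0\le E'\le\sum_i\sum_{p\in\mathcal E_{a_i}}B_i(p)\log p,\qquad B_i(p)=\sum_{\substack{n\in[-N,N]^s\\\psi_i(n)=p}}\ \prod_{j\ne i}\Lambda'(\psi_j(n)).$$

The sum $\sum_pB_i(p)^2\log p$ counts prime values of the forms $\psi_j(n)$, for all $j$, and $\psi_j(n+h)$, for $j\ne i$, where $h\in\ker\dot\psi_i$. These forms in $2s-1$ variables have pairwise non-proportional linear parts, because $\dot\psi_j$ is nonzero on $\ker\dot\psi_i$ for $j\ne i$. By Theorem 2 with trivial fields, the sum is $O_{s,t,L}(N^{2s-1})$. Cauchy–Schwarz and (17) give
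$$E'\le O_{s,t,L}\Big(N^s\sum_i\varepsilon_{a_i}(M)^{1/2}\Big)+O_{\mathbf a}(N^sz^{-1/4}).$$
Together with (16), this proves Theorem 3. ∎

## 8. Proof of Theorem 4

The next lemma combines Hooley's argument with the counting argument of Gupta and Murty [GM].

**Lemma 12.** Given (Q), every finite multiplicatively independent set $\mathcal A$ of bases satisfies
$$\limsup_{x\to\infty}\sum_{a\in\mathcal A}\varepsilon_a(x)\le64^2.$$

*Proof.* Let $K$ have degree $D$. On the line $\operatorname{Re}s=63/64$, (Q) and [IK, Proposition 5.7] give $\zeta_K'/\zeta_K(s)\ll\log|d_K|+D\log(|s|+2)$. Mellin inversion yields
$$\sum_{\mathfrak a}\Lambda_K(\mathfrak a)e^{-\mathrm N\mathfrak a/x}=x+O\big(x^{63/64}(\log|d_K|+D)\big).$$
By (12), the primes $p\le x$ splitting completely in $K_{q,a}$ therefore have logarithmic weight $O_a(x/q^2+x^{63/64}\log q)$. The sum of this over $z<q\le x^{1/65}$ is $o(x)$. By (17) at scale $x$, the quantity $x\varepsilon_a(x)$ is at most $o(x)$ plus the weight of the primes $p\le x$ at which the index of $a$ has a prime factor $q>x^{1/65}$.

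Suppose one such $q$ divides the indices of $65$ bases $a_1,\dots,a_{65}\in\mathcal A$. They then generate a subgroup of $\mathbb F_p^\times$ of order less than $y=x^{64/65}$. By pigeonholing, $p$ divides the numerator of some nonzero number $\prod a_i^{e_i}-1$ with $|e_i|\le y^{1/65}$. There are $O(y)$ such numerators, each with $O_{\mathcal A}(y^{1/65})$ prime factors. So this occurs for only $O_{\mathcal A}(x^{1-1/65^2})$ primes.

For every other $p$, each such $q$ affects at most $64$ bases. Since $p-1$ has at most $64$ prime factors exceeding $x^{1/65}$, the lemma follows. ∎

**Part (i).** Fix $y$. All but $O(A/y)+o(A)$ integers $a\le A$ can be written as $mp$, with $p>y$ prime and $p\nmid m$. For each fixed $m\le A/y$, these numbers are multiplicatively independent. Lemma 12 gives
$$\limsup_{x\to\infty}\sum_{a\le A}\varepsilon_a(x)\ll A/y+o(A).$$
Since $y$ is arbitrary, the left side is $o(A)$. Now apply Theorem 3 and Cauchy–Schwarz, noting that the constant in the bound for $E$ does not depend on $\mathbf a$.

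**Part (ii).** We first bound the singular series from below. Let $a$ be squarefree, and let $\chi_a$ be the character of $\mathbb Q(\sqrt a)$. Moree's formula [FT, §3.3] reads
$$W\delta(a,b,W)=(1-\chi_a(b))\prod_{p\mid W}\lambda_p(b)\prod_{p\nmid W}\Big(1-\frac1{p(p-1)}\Big),$$
where $\lambda_p(b)$ is $0$ if $b\equiv0$, is $1$ if $b\equiv1$, and is $p/(p-1)$ otherwise. Put $\gamma_p=\mathbb E_{n\bmod p}\prod_i\lambda_p(\psi_i(n))$. Then $\gamma_p>0$ because $\beta_p>0$, and pairwise independence of the forms gives $\gamma_p=1+O(p^{-2})$.

Insert the formula in (14) and expand $\prod_i(1-\chi_{a_i}(\psi_i(n)))$. The constant term gives $\prod_p\gamma_p>0$. Every other term is an Euler product whose factors have modulus at most $\gamma_p$.

In such a term, let $p$ be the largest prime factor of one of the bases involved. This prime tends to infinity with $\min|a_i|$. Up to $O(1/p)$, the factor at $p$ is the mean of the Legendre symbol of a nonempty product of distinct forms $\psi_j$. Choose a direction on which no $\dot\psi_j$ vanishes. On all but a proportion $O(1/p)$ of the lines in this direction, the product has distinct roots. Weil's bound shows that the factor is $O(p^{-1/2})$. Thus
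$$\mathfrak S(\mathbf a,\Psi)\longrightarrow\prod_p\gamma_p>0\qquad(\min|a_i|\to\infty). \tag{18}$$

By a diagonal argument, choose $N_j\to\infty$ such that $\varepsilon_a(LN_j)$ converges, say to $\varepsilon_a^*$, for every base $a$. Fix $\tau>0$. By Lemma 12, a maximal multiplicatively independent subset of $\{a:\varepsilon_a^*>\tau\}$ is finite. All bases with $\varepsilon_a^*>\tau$ are therefore composed of a fixed finite set of primes, and only finitely many of them are squarefree.

So $\varepsilon_a^*\to0$ as $|a|\to\infty$ through squarefree integers. Since $V\gg N^s$, Theorem 3 along $N_j$ and (18) prove (ii). ∎
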